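\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\begin{document}

\title[The $H^\infty$-calculus on cones]{The $H^\infty$-calculus for the Dirichlet Laplacian on cones: a short proof and a correction}
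\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cioica-Licht, Lorist and Werner on the $H^\infty$-calculus of the Dirichlet Laplacian on cones in $L^p$-spaces with mixed weights. One Schur test yields both the calculus and the domain of the operator. We also show that the theorem, as originally stated, is false for part of its range of weights, where finitely many singular functions are missing from the domain. We prove it for all other weights, and we prove it on the whole range once these functions are added.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the holomorphic functional calculus of the Dirichlet Laplacian near a conical boundary point. A bounded $H^\infty$-calculus is a standard route to deterministic and stochastic maximal regularity; see \cite{HNVW,NVW}. For stochastic equations it is needed on spaces with weights that degenerate at the boundary, and on smooth domains such a theory was developed in \cite{LV}.

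Let $d\ge2$, let $\Omega\subseteq S^{d-1}$ be open and connected with $C^2$-boundary and $\overline\Omega\ne S^{d-1}$, and let
\[
\calD:=\{r\xi\colon r>0,\ \xi\in\Omega\},\qquad \rho(x):=\operatorname{dist}(x,\partial\calD),\qquad w_{\gamma,\nu}(x):=|x|^{\nu-\gamma}\rho(x)^\gamma .
\]
These mixed weights come from the regularity theory of parabolic equations on cones; see, e.g., \cite{KLS21}. Let $0<\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of the Laplace--Beltrami operator on $\Omega$, with real orthonormal eigenfunctions $\phi_n$ and $\phi_1>0$. For $n\in\N$ put
\[
\lambda_{\pm n}^*:=-\tfrac{d-2}{2}\pm\sqrt{\lambda_n+\tfrac{(d-2)^2}{4}},\qquad H_{\pm n}(r\xi):=r^{\lambda^*_{\pm n}}\phi_n(\xi).
\]
The functions $H_{\pm n}$ are harmonic in $\calD$ and vanish on $\partial\calD\setminus\{0\}$. Fix a radial $\chi\in C_c^\infty(\R^d)$ that equals $1$ near the origin. We prove the following.

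\begin{TheoremLetter}\label{thm:A}
Let $1<p<\infty$, let $-1<\gamma<2p-1$, and let
\begin{equation}\label{eq:nu}
\nu\in\big(-\lambda_1^*p-d,\,(d+\lambda_1^*)p-d\big)\setminus\{(2-\lambda_n^*)p-d\colon n\in\N\}.
\end{equation}
Let $\Delta_\Dir$ be the Laplacian on $L^p(\calD,w_{\gamma,\nu})$ with domain
\[
\sfD(\Delta_\Dir):=\big\{u\colon u,\ |x|^{-2}u,\ |x|^{-1}Du,\ D^2u\in L^p(\calD,w_{\gamma,\nu}),\ u|_{\partial\calD\setminus\{0\}}=0\big\},
\]
and let $N$ be the number of $n\in\N$ with $\nu<(2-\lambda_n^*)p-d$.
\begin{enumerate}[\textup{(\roman*)}]
\item If $\nu>(2-\lambda_1^*)p-d$, then $-\Delta_\Dir$ has a bounded $H^\infty$-calculus of angle zero.
\item If $\nu<(2-\lambda_1^*)p-d$, then the spectrum of $\Delta_\Dir$ is $\C$. On the larger domain $\sfD(\Delta_\Dir)\oplus\operatorname{span}\{\chi H_1,\dots,\chi H_N\}$, the operator $-\Delta$ has a bounded $H^\infty$-calculus of angle zero.
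\end{enumerate}
\end{TheoremLetter}

Cioica-Licht, Lorist and Werner \cite[Theorems A and 4.1]{CLW} assert the conclusion of (i) for all $\nu$ in \eqref{eq:nu} and $\gamma\ne p-1$. By (ii), \emph{that assertion is false when $\nu<(2-\lambda_1^*)p-d$}, so it cannot be proved as stated. The simplest counterexample is classical; cf.\ \cite{BS}. Take the planar sector of opening $3\pi/2$, for which $\lambda_n^*=2n/3$, and take $p=2$, $\gamma=\nu=0$. These parameters satisfy the hypotheses of \cite{CLW}. Here $-\Delta_\Dir$ is a restriction of the self-adjoint Dirichlet Laplacian $L$. It is a proper restriction, because $\chi H_1=\chi r^{2/3}\phi_1$ lies in $\sfD(L)$ and its second derivatives are not in $L^2$. Since $1+L$ is injective, $1-\Delta_\Dir$ is not surjective.

Theorem~\ref{thm:A} is contained in Theorem~\ref{thm:main} below, which also proves all the other assertions of \cite[Theorem 4.1]{CLW} on their full range.

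The idea of the proof is that the weight is essentially constant on a Whitney ball. There, unweighted estimates for the Laplacian on $\R^d$ suffice. Interactions between separated points need no cancellation and are handled by Schur's test. We apply this principle to $f(L)$ and to the derivatives of a Green operator. Compared with \cite{CLW}, this has three effects.
\begin{itemize}
\item Mikhlin's theorem on unweighted $L^p(\R^d)$ replaces Muckenhoupt weights, spaces of homogeneous type and the extrapolation theorem of \cite{BFP}.
\item The refined heat kernel bounds of \cite{KLS22} are not quoted. A version with a harmless loss follows from $e^{-tL}H_1\le H_1$ by a short iteration.
\item Local estimates from \cite{GT} and Parseval's identity on $\Omega$ replace operator sums, the weighted calculus of the Laplace--Beltrami operator and the density theorems for weighted Sobolev spaces. The value $\gamma=p-1$ is no longer exceptional.
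\end{itemize}

The individual devices have a history. Separating a local part from a positive remainder to treat power weights goes back to Stein \cite{Stein}. For Dirichlet problems, related kernel arguments appear in \cite{KVZ,LV} and, for the Stokes operator, in \cite{Hei}. We represent $f(L)$ by complex-time heat kernels as in \cite{DR}, and we use the Phragm\'en--Lindel\"of theorem as in \cite{Dav,CS}. Bounding heat kernels by survival probabilities and harmonic functions is well established, and sharper bounds than ours are known; see \cite{BGR,GSC,KLS22}. Correcting solutions by homogeneous harmonic functions is Kondratiev's method \cite{Kon,KMR}. What we add is the combination of these devices into a short proof, and the correction of the statement. We do not treat the wedges or the general Muckenhoupt weights that are also considered in \cite{CLW}.

Section~\ref{sec:prelim} collects elementary facts about the cone. Section~\ref{sec:spaces} introduces the weighted spaces and the Schur test. The main theorem is stated and proved in Section~\ref{sec:main}.

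\medskip
\noindent\textbf{Notation.} We put $\delta(x):=\rho(x)/|x|\in(0,1]$. This function is homogeneous of degree zero, and on $\Omega$ it is comparable to the distance to $\partial\Omega$. The vector of derivatives of order $k$ is $D^ku$. The space $L_c^\infty(\calD)$ consists of the bounded functions with compact support in $\calD$. Constants in $\lesssim$ and $\eqsim$ may depend on $\Omega$ and on fixed exponents, angles and indices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sectorial operators}
Let $\Sigma_\sigma:=\{\zeta\ne0\colon|\arg\zeta|<\sigma\}$. An operator $A$ is \emph{sectorial of angle zero} if it has dense domain and dense range, its spectrum lies in $[0,\infty)$, and $\zeta(\zeta-A)^{-1}$ is bounded outside every $\Sigma_\sigma$. It has a \emph{bounded $H^\infty$-calculus of angle zero} if, in addition, $\nrm{f(A)}\lesssim_\sigma\nrm f_\infty$ for every $\sigma\in(0,\pi)$ and every $f\in H^\infty(\Sigma_\sigma)$ for which the Dunford integral $f(A)$ converges absolutely. See \cite[Chapter 10]{HNVW}.

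\subsection{The cone and its harmonic functions}

\begin{lemma}\label{lem:thin}
For $x\in\calD$ and $R,\eps>0$ we have $|\{y\in\calD\cap B(x,R)\colon\rho(y)<\eps\}|\lesssim\eps R^{d-1}$. Consequently, if $\beta>0$ and $\rho(x)\lesssim R$, then
\begin{equation}\label{eq:thin}
\int_{\calD\cap B(x,R)}\rho(y)^{\beta-1}\dd y\lesssim R^{d-1+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
If $R\ge|x|/2$, the ball lies in $B(0,3R)$, and polar coordinates bound the measure by $C\int_0^{3R}(\eps/r)r^{d-1}\dd r$. If $R<|x|/2$, we may assume that $\eps<R/4$ and, by scaling, that $|x|=1$. The bound then holds because $\partial\calD\cap\{\frac14\le|y|\le2\}$ is covered by finitely many Lipschitz graphs. Summing over the layers $\rho\eqsim2^{-k}R$ gives \eqref{eq:thin}.
\end{proof}

\begin{lemma}\label{lem:harm}
Let $x\in\calD$ and $0<R\le|x|/2$. Let $u$ be harmonic in $\calD\cap B(x,R)$ and vanish continuously on $\partial\calD\cap B(x,R)$. Then $u$ is $C^1$ up to this part of the boundary, and for $0<\eps<1$,
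\[
R^k|D^ku(x)|\lesssim\Big(1+\frac R{\rho(x)}\Big)^{\eps}\sup_{\calD\cap B(x,R)}|u|,\qquad k=0,1,2.
\]
\end{lemma}

\begin{proof}
Assume that $u$ is real and, by scaling, that $R=1$. As $|x|\ge2$, the boundary in $B(x,1)$ is of class $C^2$ with bounds independent of $x$. Caccioppoli's inequality for $(\pm u-t)_+$, $t\downarrow0$, shows that $u$ is locally in $W^{1,2}$ up to the boundary, with zero trace. The boundary Schauder estimate \cite[Corollary 8.36]{GT} then gives $C^{1,1-\eps}$-regularity up to the boundary and
\[
\nrm u_{C^{1,1-\eps}(\calD\cap B(x,1/2))}\lesssim\sup|u|.
\]
This settles $k\le1$. For $k=2$, apply the interior gradient estimate to the harmonic function $Du-Du(x)$ on $B(x,\min\{\rho(x),\frac12\})$.
\end{proof}

In particular, $\phi_n\in C^1(\overline\Omega)$ and
\begin{equation}\label{eq:H}
|\phi_n|\lesssim\delta,\qquad\phi_1\eqsim\delta,\qquad|D^kH_j|\lesssim|x|^{\lambda_j^*-k}\delta^{-\eps}\quad(k\le2),
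\end{equation}
where the lower bound for $\phi_1$ is Hopf's lemma.

Let $\calW$ be the space of functions that belong to $W^{1,1}(\calD\cap\{r_1<|x|<r_2\})$ whenever $0<r_1<r_2<\infty$ and have zero trace on $\partial\calD\setminus\{0\}$. We write
\[
u_n(r):=\int_\Omega u(r\xi)\phi_n(\xi)\dd\xi,\qquad n\in\N.
\]
A function $u\in\calW$ is determined by the $u_n$. Indeed, $u(r\,\cdot)\in L^1(\Omega)$ for almost every $r$, and the eigenfunction expansion of a test function on $\Omega$ converges uniformly, since it converges in the domain of every power of the Laplace--Beltrami operator.

\begin{lemma}\label{lem:ode}
Let $u\in\calW$, $\omega\in\{0,1\}$ and $\Delta u=\omega u$. Then
\[
u_n''+\tfrac{d-1}ru_n'-\tfrac{\lambda_n}{r^2}u_n=\omega u_n .
\]
For $\omega=0$ this means that $u_n(r)=c_nr^{\lambda_n^*}+c_{-n}r^{\lambda_{-n}^*}$. If the hypotheses hold only for $|x|$ in an open interval, then the conclusion holds on that interval.
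\end{lemma}

\begin{proof}
Let $\psi(r\xi):=g(r)\phi_n(\xi)$ with $g\in C_c^\infty(0,\infty)$. Then $|\psi|\lesssim\rho$, and $D\psi$ and $\Delta\psi$ are bounded. Test the equation with $\psi\min\{1,(\rho/\eps-1)_+\}$. The term in which the cut-off is differentiated is bounded by $C\int_{\operatorname{supp}\psi\cap\{\rho<2\eps\}}|Du|$, which tends to $0$ with $\eps$. Hence
\[
\omega\int u\psi=-\int Du\cdot D\psi=\int u\Delta\psi.
\]
The second equality holds because, near $\operatorname{supp}\psi$, the function $u$ is a $W^{1,1}$-limit of functions in $C_c^\infty(\calD)$. This is the weak form of the asserted equation.
\end{proof}

\section{Weighted spaces}\label{sec:spaces}

From now on $1<p<\infty$ and
\[
X:=L^p(\calD,w_{\gamma,\nu}),\qquad a:=\frac{\nu+d}p,\qquad b:=\frac{\gamma+1}p.
\]
Then $L_c^\infty(\calD)$ and $C_c^\infty(\calD)$ are dense in $X$, and
\begin{equation}\label{eq:mu}
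\nrm u_X=\big\lVert|x|^a\delta^bu\big\rVert_{L^p(\mu)},\qquad\mathrm d\mu:=\frac{\mathrm dx}{|x|^d\delta(x)}=\frac{\mathrm dr}r\,\frac{\mathrm d\xi}{\delta(\xi)}.
\end{equation}

\subsection{Sobolev spaces of Kondratiev type}
Let $0<b<2$, that is, $-1<\gamma<2p-1$. H\"older's inequality gives $\int_\Omega|g|\delta\dd\xi\lesssim(\int_\Omega|g|^p\delta^\gamma\dd\xi)^{1/p}$. By \eqref{eq:H}, therefore,
\begin{equation}\label{eq:coef}
\nrm{r^au_n}_{L^p((0,\infty),\mathrm dr/r)}\lesssim\nrm u_X.
\end{equation}
Put
\[
\nrm u_Y:=\sum_{k=0}^2\big\lVert|x|^{k-2}D^ku\big\rVert_X .
\]
By the same H\"older inequality, this norm controls the integrals of $\rho|D^ku|$, $k\le2$, over each set $\calD\cap\{r_1<|x|<r_2\}$. Applying $\int_0^1|g|\dd t\lesssim\int_0^1t(|g|+|g'|)\dd t$ in boundary charts, we see that it controls the $W^{1,1}$-norms on these sets. So the trace is defined and continuous, and
\[
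Y:=\{u\in\calW\colon\nrm u_Y<\infty\}
\]
is a Banach space. For $\gamma\ne p-1$ it is the space $\dot W^{2,p}_\Dir(\calD,w_{\gamma,\nu})$ of \cite{CLW}. The domain in Theorem~\ref{thm:A} is $X\cap Y$.

\subsection{A boundedness criterion}
A \emph{Whitney ball} is a ball $B=B(x_0,r_B)$ with $x_0\in\calD$ and $r_B=\rho(x_0)/4$. On the concentric ball $2B$ we have $\rho\eqsim r_B$ and $|x|\eqsim|x_0|$. We call $(x,y)\in\calD\times\calD$ \emph{separated} if $\rho(x)\le6|x-y|$; then also $\rho(y)\le7|x-y|$. Finally, put
\[
q(x,y):=\min\{|x|/|y|,\,|y|/|x|\}.
\]

\begin{lemma}\label{lem:schur}
Let $a,b\in\R$, $\alpha>-b$, $\beta>b-1$ and $\eta,M>0$. Let $T$ be a linear operator on $L_c^\infty(\calD)$ such that $Tv(x)=\int K(x,y)v(y)\dd y$ for almost every $x\notin\operatorname{supp}v$. Assume the following.
\begin{enumerate}[\textup{(\alph*)}]
\item $\nrm{Tv}_{L^p(B)}\le M\nrm v_{L^p(2B)}$ whenever $B$ is a Whitney ball and $v$ vanishes outside $2B$.
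\item If $(x,y)$ is separated and $q(x,y)>\frac14$, then, with $R:=|x-y|$,
\[
|K(x,y)|\le MR^{-d}(\rho(x)/R)^\alpha(\rho(y)/R)^\beta.
\]
\item If $q(x,y)\le\frac14$, then $|K(x,y)|\le M|x|^{-a}|y|^{a-d}q(x,y)^\eta\delta(x)^\alpha\delta(y)^\beta$.
\end{enumerate}
Then $\nrm{Tv}_X\lesssim M\nrm v_X$ for all $v\in L_c^\infty(\calD)$.
\end{lemma}

\begin{proof}
Let $M=1$. Cover $\calD$ by Whitney balls $B$ whose doubles have bounded overlap. If $x\in B$ and $y\notin2B$, then $(x,y)$ is separated. Thus, for almost every $x\in B$,
\[
|Tv(x)|\le|T(\one_{2B}v)(x)|+\int_{\{y\colon(x,y)\text{ separated}\}}|K(x,y)v(y)|\dd y.
\]
The weight is comparable to a constant on $2B$, so (a) and the bounded overlap take care of the first term.

For the second term, by \eqref{eq:mu} we have to bound on $L^p(\mu)$ the integral operator with kernel
\[
\widetilde K(x,y):=|x|^a\delta(x)^b\,|K(x,y)|\,|y|^{d-a}\delta(y)^{1-b},
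\]
restricted to separated pairs. By Schur's test it suffices to show that the $\mu$-integrals of this kernel in $x$ and in $y$ are bounded. Put $\alpha':=\alpha+b>0$ and $\beta':=\beta+1-b>0$.

Where $q\le\frac14$ we have $\widetilde K\le q^\eta\delta(x)^{\alpha'}\delta(y)^{\beta'}$, and both integrals are bounded by the product form of $\mu$. Where $q>\frac14$ we have
\begin{align*}
\widetilde K(x,y)\dd\mu(y)&\lesssim\rho(x)^{\alpha'}\rho(y)^{\beta'-1}R^{1-d-\alpha'-\beta'}\dd y,\\
\widetilde K(x,y)\dd\mu(x)&\lesssim\rho(y)^{\beta'}\rho(x)^{\alpha'-1}R^{1-d-\alpha'-\beta'}\dd x.
\end{align*}
By \eqref{eq:thin}, the shell $R\eqsim2^k\rho(x)$ contributes at most $C2^{-k\alpha'}$ to the integral in $y$, and only $k\ge-3$ occurs. The integral in $x$ is estimated in the same way, with the shells $R\eqsim2^k\rho(y)$.
\end{proof}

\section{The Dirichlet Laplacian on the cone}\label{sec:main}

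Let $L$ be the self-adjoint operator $-\Delta$ on $L^2(\calD)$ with $\sfD(L)=\{u\in W_0^{1,2}(\calD)\colon\Delta u\in L^2(\calD)\}$. It is non-negative and injective. We write $P_t:=e^{-tL}$ and $\kappa:=\lambda_1^*$. Note that $2-\lambda_{-n}^*=d+\lambda_n^*$, so that \eqref{eq:nu} says that $-\kappa<a<d+\kappa$ and that $2-a$ is none of the $\lambda_j^*$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $-1<\gamma<2p-1$ and $\nu\in\R$, and assume that $2-a\ne\lambda_j^*$ for all $j\in\mathbb Z\setminus\{0\}$. Let $\Delta_\Dir$ be the Laplacian on $X$ with domain $X\cap Y$.
\begin{enumerate}[\textup{(\roman*)}]
\item $\Delta_\Dir$ is closed.
\item $\nrm u_Y+\nrm u_X\eqsim\nrm{\Delta u}_X+\nrm u_X$ for $u\in X\cap Y$.
\item The completion of $X\cap Y$ in the norm $\nrm{\Delta\,\cdot\,}_X$ is $Y$.
\item Assume also that $-\kappa<a<d+\kappa$, and let $N:=\#\{n\in\N\colon\lambda_n^*<2-a\}$. Let $\widetilde\Delta$ be the Laplacian on $X$ with domain
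\[
Z:=(X\cap Y)\oplus\operatorname{span}\{\chi H_n\colon1\le n\le N\}.
\]
Then $-\widetilde\Delta$ is sectorial and has a bounded $H^\infty$-calculus of angle zero. The analytic semigroup generated by $\widetilde\Delta$ agrees with $(P_t)$ on $X\cap L^2(\calD)$ and is consistent in $p,\gamma,\nu$.
\item In the situation of \textup{(iv)}, $\widetilde\Delta=\Delta_\Dir$ if $a>2-\kappa$, whereas $\Delta_\Dir$ has spectrum $\C$ if $a<2-\kappa$.
\end{enumerate}
\end{theorem}

We estimate the heat kernel in Section~\ref{sec:heat}. Lemma~\ref{lem:schur} then gives the calculus in Section~\ref{sec:calc} and the invertibility of $\Delta\colon Y\to X$ in Section~\ref{sec:hom}. The two are put together in Section~\ref{sec:proof}.

\begin{remark}
The faulty step in \cite{CLW} is in Section~4.4 there. A resolvent $u=(1+L)^{-1}g$ is compared with the solution $v\in Y$ of $\Delta v=\Delta u$, and $u=v$ is deduced by integrating by parts against functions that do not have compact support. As \eqref{eq:uv} below shows, $u-v$ is a combination of $H_1,\dots,H_N$, and by (iv) it does not always vanish if $N\ge1$. The range $2-\kappa<a<d+\kappa$, which is the one used in \cite{KLS21}, is not affected.
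\end{remark}

\subsection{Heat kernel bounds}\label{sec:heat}
Let $k_t(x,y)$ be the kernel of $P_t$ and let $k_t^0(x,y):=(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$. The kernel $k_t$ is symmetric, and it is the increasing limit of the Dirichlet heat kernels of smooth bounded domains exhausting $\calD$. The maximum principle on these domains gives
\begin{equation}\label{eq:max}
0\le k_t\le k_t^0,\qquad P_tH_1\le H_1,\qquad(k_t^0-k_t)(x,y)\lesssim t^{-d/2}e^{-\rho(y)^2/8t}.
\end{equation}
For the last bound it gives $k_t^0-k_t\le\sup_{s\le t}(4\pi s)^{-d/2}e^{-\rho(y)^2/4s}\lesssim\rho(y)^{-d}e^{-\rho(y)^2/8t}$, which suffices if $t\le\rho(y)^2$; for larger $t$ the bound is trivial.

The decay at the boundary is measured by
\[
m_s(x):=\Big(\frac{|x|}{|x|+s}\Big)^{\kappa-1}\frac{\rho(x)}{\rho(x)+s},\qquad s\ge0.
\]
Put $\kappa_-:=\min\{1,\kappa\}$ and $\kappa_+:=\max\{1,\kappa\}$. For $0\le s\le s'$ we have $\frac{\rho+s}{\rho+s'}\le\frac{|x|+s}{|x|+s'}\le1$, and hence
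\begin{equation}\label{eq:m}
\Big(\frac{\rho+s}{\rho+s'}\Big)^{\kappa_+}\le\frac{m_{s'}}{m_s}\le\Big(\frac{\rho+s}{\rho+s'}\Big)^{\kappa_-},\qquad m_0=1.
\end{equation}
In particular, $m_{s'}\le m_s\le(s'/s)^{\kappa_+}m_{s'}$. For a separated pair and $R=|x-y|$, the definition gives
\begin{equation}\label{eq:mm}
m_R(x)m_R(y)\eqsim
\begin{cases}
\rho(x)\rho(y)/R^2&\text{if }|x|\eqsim|y|,\\
q(x,y)^\kappa\delta(x)\delta(y)&\text{if }q(x,y)\le\frac14.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:surv}
For $0<\theta<1$ we have $P_t\one\lesssim m_{\sqrt t}^\theta$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $s=\sqrt t$ and $h:=(|x|+s)^{\kappa-1}(\rho+s)$. Then $m_s\eqsim H_1/h$ by \eqref{eq:H}, and $h(x)/h(y)\le(1+|x-y|/s)^{\kappa+2}$. H\"older's inequality and the first two bounds in \eqref{eq:max} yield
\[
P_{2t}(m_s^\theta)\lesssim(P_{2t}H_1)^\theta\big(P_{2t}h^{-\theta/(1-\theta)}\big)^{1-\theta}\lesssim H_1^\theta h^{-\theta}\eqsim m_s^\theta.
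\]
Let $\eps>0$. On $\{\rho\ge\eps s\}$ we have $m_s\gtrsim_\eps1$ by \eqref{eq:m}. Lemma~\ref{lem:thin} and $k_t\le k_t^0$ give $P_t\one_{\{\rho<\eps s\}}\le C_0\eps$, with $C_0$ independent of $\eps$ and $t$. Therefore
\[
P_{2t}\one=P_{2t}\one_{\{\rho\ge\eps s\}}+P_tP_t\one_{\{\rho<\eps s\}}\le C_\eps m_{\sqrt t}^\theta+C_0\eps P_t\one.
\]
Choose $\eps$ with $C_0\eps\,2^{\kappa_+/2}=\frac12$ and iterate with $t/2,t/4,\dots$ in place of $t$. Since $P_t\one\le1$, the remainder tends to zero, and
\[
P_{2t}\one\le C_\eps\sum_{j\ge0}(C_0\eps)^jm_{2^{-j/2}\sqrt t}^\theta\le2C_\eps m_{\sqrt t}^\theta\lesssim m_{\sqrt{2t}}^\theta.\qedhere
\]
\end{proof}

For $\operatorname{Re}z>0$ the kernel of $e^{-zL}$ is $k_z(x,y)=\langle e^{-(z-2s)L}k_s(\cdot,y),k_s(\cdot,x)\rangle$, for any $0<2s\le\operatorname{Re}z$. It is holomorphic in $z$.

\begin{lemma}\label{lem:kernel}
Let $|\varphi|<\pi/2$ and $0<\theta<1$. There is $c>0$ such that for $z=te^{i\varphi}$, $t>0$, and $x,y\in\calD$, with $R=|x-y|$,
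\begin{align}
|k_z(x,y)-k_z^0(x,y)|&\lesssim t^{-d/2}e^{-c\rho(y)^2/t},\label{eq:diff}\\
|k_z(x,y)|&\lesssim t^{-d/2}e^{-cR^2/t}\big(m_{\sqrt t}(x)m_{\sqrt t}(y)\big)^\theta.\label{eq:kz}
\end{align}
If $(x,y)$ is separated, then
\begin{equation}\label{eq:int}
\int_0^\infty\Big(1+\frac t{R^2}\Big)|k_{te^{i\varphi}}(x,y)|\,\frac{\mathrm dt}t\lesssim R^{-d}\big(m_R(x)m_R(y)\big)^\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\operatorname{Re}z$. Taking $2s=\tau$ above gives $|k_z(x,y)|^2\le k_\tau(x,x)k_\tau(y,y)$. Writing $P_\tau=P_{\tau/3}^3$ and bounding the middle kernel by $C\tau^{-d/2}$ gives $k_\tau(x,x)\lesssim\tau^{-d/2}(P_{\tau/3}\one(x))^2$. Hence, for all $z$ in the right half-plane,
\begin{equation}\label{eq:ondiag}
|k_z(x,y)|\lesssim\tau^{-d/2}P_{\tau/3}\one(x)\,P_{\tau/3}\one(y)\le\tau^{-d/2}.
\end{equation}

Now suppose that $F$ is holomorphic in the right half-plane, with $|F(z)|\lesssim(\operatorname{Re}z)^{-d/2}$ there and $|F(t)|\lesssim t^{-d/2}e^{-Q/t}$ for $t>0$. Assume $\varphi\ge0$, the other case being symmetric, and fix $\varphi<\psi<\pi/2$. On the sector $0\le\arg z\le\psi$ consider
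\[
z^{d/2}F(z)\exp\big(Qe^{i(\psi-\pi/2)}/z\big).
\]
The exponential has modulus $\exp(Q\sin(\psi-\arg z)/|z|)$. So this function is bounded on both boundary rays, independently of $Q$, and it is $O(e^{Q/|z|})$ between them. The Phragm\'en--Lindel\"of theorem in the variable $1/z$ shows that it obeys the same bound in the whole sector. Thus
\[
|F(te^{i\varphi})|\lesssim t^{-d/2}e^{-Q\sin(\psi-\varphi)/t}.
\]
By \eqref{eq:max} and \eqref{eq:ondiag} this applies to $F=k_z-k_z^0$, which proves \eqref{eq:diff}. It also applies to $F=k_z$, which gives $|k_z|\lesssim t^{-d/2}e^{-cR^2/t}$. On the other hand, \eqref{eq:ondiag} and Lemma~\ref{lem:surv} give $|k_z|\lesssim t^{-d/2}(m_{\sqrt t}(x)m_{\sqrt t}(y))^{\sqrt\theta}$. The geometric mean of these two bounds with exponents $1-\sqrt\theta$ and $\sqrt\theta$ is \eqref{eq:kz}.

To obtain \eqref{eq:int}, insert \eqref{eq:kz} and use \eqref{eq:m}. For $t\le R^2$ we have $m_{\sqrt t}\le(R/\sqrt t)^{\kappa_+}m_R$, and the Gaussian absorbs all powers of $R/\sqrt t$. For $t\ge R^2$ we have $m_{\sqrt t}(y)\le m_R(y)$ and, because $\rho(x)\lesssim R$, also $m_{\sqrt t}(x)\lesssim(R/\sqrt t)^{\kappa_-}m_R(x)$. The last factor makes the integral converge even if $d=2$.
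\end{proof}

\subsection{The functional calculus on weighted spaces}\label{sec:calc}

\begin{proposition}\label{prop:calc}
Let $-\kappa<a<d+\kappa$ and $-1<b<2$. For every $\sigma\in(0,\pi)$,
\begin{equation}\label{eq:calc}
\nrm{f(L)v}_X\lesssim\nrm f_\infty\nrm v_X,\qquad f\in H^\infty(\Sigma_\sigma),\ v\in X\cap L^2(\calD).
\end{equation}
There is a sectorial operator $A$ on $X$, with a bounded $H^\infty$-calculus of angle zero, whose resolvent agrees with that of $L$ on $X\cap L^2(\calD)$.
\end{proposition}

\begin{proof}
We may assume that $\sigma<\pi/2$, $\nrm f_\infty\le1$ and $v\in L_c^\infty(\calD)$. We may also assume that $f$ decays polynomially at $0$ and $\infty$: the general case follows by considering $f(\zeta)(\zeta/(1+\zeta)^2)^{1/n}$, $n\to\infty$, and using the spectral theorem and Fatou's lemma.

\medskip
\noindent\emph{Step 1: The kernel.} Put $\varphi:=\frac\pi2-\frac\sigma4$. For $s>0$ and $\arg\zeta=\pm\sigma/2$,
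\[
\frac1{s-\zeta}=e^{\pm i\varphi}\int_0^\infty\exp\big(-te^{\pm i\varphi}(s-\zeta)\big)\dd t,\qquad\big|\exp(te^{\pm i\varphi}\zeta)\big|=e^{-t|\zeta|\sin(\sigma/4)}.
\]
Inserting this into Cauchy's formula on $\partial\Sigma_{\sigma/2}$ yields
\[
f(s)=\sum_\pm\int_0^\infty F_\pm(t)\exp(-te^{\pm i\varphi}s)\dd t,\qquad|F_\pm(t)|\le\int_0^\infty|f(\tau e^{\pm i\sigma/2})|e^{-t\tau\sin(\sigma/4)}\dd\tau.
\]
So $F_\pm\in L^1(0,\infty)$ and $|F_\pm(t)|\lesssim1/t$. We may substitute for $s$ either $L$ or the negative Laplacian $L_0$ on $\R^d$. Off the diagonal, $f(L)$ thus has the kernel
\[
K(x,y)=\sum_\pm\int_0^\infty F_\pm(t)k_{te^{\pm i\varphi}}(x,y)\dd t.
\]

\medskip
\noindent\emph{Step 2: Proof of \eqref{eq:calc}.} We check the hypotheses of Lemma~\ref{lem:schur} for $T=f(L)$. Let $B$ be a Whitney ball. By \eqref{eq:diff}, the kernel of $f(L)-f(L_0)$ is bounded on $B\times2B$ by
\[
C\int_0^\infty t^{-d/2}e^{-cr_B^2/t}\,\frac{\mathrm dt}t\lesssim r_B^{-d}.
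\]
Cauchy's estimates give $|D^kf(|\xi|^2)|\lesssim_k|\xi|^{-k}$ on $\R^d\setminus\{0\}$, so $\nrm{f(L_0)}_{L^p(\R^d)\to L^p(\R^d)}\lesssim1$ by Mikhlin's theorem. This proves (a).

Choose $\theta\in(0,1)$ so close to $1$ that $-\theta<b<1+\theta$ and $\eta:=\theta\kappa+\min\{a,d-a\}>0$. By \eqref{eq:int} and \eqref{eq:mm}, condition (b) holds with $\alpha=\beta=\theta$. For $q=q(x,y)\le\frac14$ the same estimates give
\[
|K(x,y)|\lesssim\max\{|x|,|y|\}^{-d}q^{\theta\kappa}\delta(x)^\theta\delta(y)^\theta.
\]
Now $\max\{|x|,|y|\}^{-d}$ equals $|x|^{-a}|y|^{a-d}q^a$ if $|x|<|y|$, and $|x|^{-a}|y|^{a-d}q^{d-a}$ otherwise. So (c) holds as well.

\medskip
\noindent\emph{Step 3: The operator $A$.} By \eqref{eq:calc}, the operators $(\zeta-L)^{-1}$, $\zeta\notin[0,\infty)$, extend to operators $R_\zeta$ on $X$. They satisfy the resolvent identity, and $\zeta R_\zeta$ is bounded outside every sector. For $v\in X\cap L^2(\calD)$, the functions $\zeta R_\zeta v$ converge in $L^2(\calD)$ to $v$ as $\zeta\to-\infty$ and to $0$ as $\zeta\uparrow0$. By boundedness and the density of $C_c^\infty(\calD)$ in $X$ and $X^*$, both limits hold weakly in $X$ for all $v\in X$.

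The first limit shows that $R_\zeta$ is injective with dense range, so $R_\zeta=(\zeta-A)^{-1}$ for a densely defined operator $A$. The second shows that $A$ has dense range, since $v-\zeta R_\zeta v=-AR_\zeta v$. Finally, the Dunford integrals $f(A)$ and $f(L)$ agree on $X\cap L^2(\calD)$, so \eqref{eq:calc} is the required bound.
\end{proof}

\subsection{The homogeneous problem}\label{sec:hom}

\begin{proposition}\label{prop:hom}
Let $0<b<2$ and $2-a\ne\lambda_j^*$ for all $j$. Then $\Delta\colon Y\to X$ is an isomorphism.
\end{proposition}

\begin{proof}
Boundedness is clear. If $u\in Y$ is harmonic, then $u_n=c_nr^{\lambda_n^*}+c_{-n}r^{\lambda_{-n}^*}$ by Lemma~\ref{lem:ode}, and $r^{a-2}u_n\in L^p((0,\infty),\mathrm dr/r)$ by \eqref{eq:coef}. This forces $c_{\pm n}=0$, so $u=0$. It remains to construct a bounded right inverse. Fix $\eps,\theta\in(0,1)$ with $\eps<b<1+\theta$.

\medskip
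\noindent\emph{Step 1: A modified Green function.} Let $G(x,y):=\int_0^\infty k_t(x,y)\dd t$ be the Green function of $\calD$. It is homogeneous of degree $2-d$, and by \eqref{eq:int},
\begin{equation}\label{eq:G}
G(x,y)\lesssim R^{2-d}\big(m_R(x)m_R(y)\big)^\theta\qquad\text{for separated pairs},\ R=|x-y|.
\end{equation}
So the function $G(\cdot,y)$, which is harmonic off $y$, vanishes continuously on $\partial\calD\setminus\{0\}$ and is bounded near $0$ and $\infty$. By Lemmas~\ref{lem:harm} and~\ref{lem:ode}, its $n$-th coefficient has the form
\[
c_n(y)r^{\lambda_n^*}\quad\text{for }r<|y|,\qquad c_{-n}(y)r^{\lambda_{-n}^*}\quad\text{for }r>|y|.
\]
For $|y|=1$, Parseval's identity at $r=\frac12$ and $r=2$, together with \eqref{eq:G} and \eqref{eq:mm}, gives
\begin{equation}\label{eq:pars}
\sum_{n\in\N}\Big(|c_n(y)|^2\,2^{-2\lambda_n^*}+|c_{-n}(y)|^2\,2^{2\lambda_{-n}^*}\Big)\lesssim\delta(y)^{2\theta}.
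\end{equation}
Each $c_j(y)H_j(x)$ is homogeneous of degree $2-d$ in $(x,y)$. Hence
\begin{equation}\label{eq:corr}
|c_j(y)H_j(x)|\lesssim|y|^{2-d}\delta(y)^\theta\qquad\text{if }|x|\eqsim|y|.
\end{equation}
With the finite set $J:=\{j>0\colon\lambda_j^*<2-a\}\cup\{j<0\colon\lambda_j^*>2-a\}$, define
\[
\Gamma(x,y):=G(x,y)-\sum_{j\in J}c_j(y)H_j(x),\qquad\calG v(x):=\int_\calD\Gamma(x,y)v(y)\dd y,\quad v\in L_c^\infty(\calD).
\]
We have $-\Delta\int_0^\tau P_tv\dd t=v-P_\tau v\to v$ as $\tau\to\infty$, and the $H_j$ are harmonic. So $-\Delta\calG v=v$, and $\calG v\in W^{2,p}_{\mathrm{loc}}(\calD)$ by interior regularity. Near $\partial\calD\setminus\{0\}$ the function $\calG v$ is harmonic and vanishes continuously, so $\calG v\in\calW$ by Lemma~\ref{lem:harm}.

We now apply Lemma~\ref{lem:schur} to the components of $|x|^{k-2}D^k\calG$, $k=0,1,2$, with $\alpha=-\eps$, $\beta=\theta$ and $\eta:=\min_j|2-a-\lambda_j^*|>0$.

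\medskip
\noindent\emph{Step 2: Condition \textup{(a)}.} Let $B$ be a Whitney ball and $x\in2B$. Using $P_t\one\le1$ for $t\le r_B^2$, and \eqref{eq:kz} and \eqref{eq:m} for $t\ge r_B^2$, we get
\[
\int_{2B}G(x,y)\dd y\lesssim r_B^2+r_B^d\int_{r_B^2}^\infty t^{-d/2}(r_B/\sqrt t)^{\theta\kappa_-}\dd t\lesssim r_B^2.
\]
The terms \eqref{eq:corr} are $O(r_B^{2-d})$ on $2B\times2B$. Since $G$ is symmetric, Schur's test gives $\nrm{\calG v}_{L^p(2B)}\lesssim r_B^2\nrm v_{L^p(2B)}$ if $v$ vanishes outside $2B$. As $|x|\gtrsim r_B$ on $B$, condition (a) follows from the interior estimate \cite[Theorem 9.11]{GT},
\[
\sum_{k=0}^2r_B^{k-2}\nrm{D^ku}_{L^p(B)}\lesssim\nrm{\Delta u}_{L^p(2B)}+r_B^{-2}\nrm u_{L^p(2B)}.
\]

\medskip
\noindent\emph{Step 3: Condition \textup{(b)}.} Let $(x,y)$ be separated with $q(x,y)>\frac14$, so that $R=|x-y|\le5|x|$. For $x'\in\calD\cap B(x,R/10)$ we have $|x'|\eqsim|y|$, $|x'-y|\eqsim R$ and $\rho(x')\le7|x'-y|$. The proofs of \eqref{eq:mm} and \eqref{eq:G} only used $\rho(x)\lesssim|x-y|$, so they apply to $(x',y)$. Together with \eqref{eq:corr} and $R\lesssim|y|$ they give
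\[
|\Gamma(x',y)|\lesssim R^{2-d}(\rho(y)/R)^\theta.
\]
Lemma~\ref{lem:harm} on $B(x,R/10)$ now yields
\[
|x|^{k-2}|D_x^k\Gamma(x,y)|\lesssim R^{k-2}|D_x^k\Gamma(x,y)|\lesssim R^{-d}(\rho(x)/R)^{-\eps}(\rho(y)/R)^\theta.
\]

\medskip
\noindent\emph{Step 4: Condition \textup{(c)}.} By homogeneity we may take $|y|=1$. By the choice of $J$, the expansion of $\Gamma(\cdot,y)$ in the $H_j$ contains only exponents $\lambda_j^*\ge2-a+\eta$ for $r<1$, and only exponents $\lambda_j^*\le2-a-\eta$ for $r>1$. So \eqref{eq:pars} and Parseval's identity give
\[
\nrm{\Gamma(r\,\cdot\,,y)}_{L^2(\Omega)}\lesssim r^{2-a}\min\{r,1/r\}^\eta\,\delta(y)^\theta,\qquad r\notin(\tfrac12,2).
\]
Extended by zero, $|\Gamma(\cdot,y)|$ is subharmonic in $\R^d\setminus\{0,y\}$. Averaging over $B(x,|x|/3)$ shows that $|\Gamma(x,y)|$ satisfies the same bound whenever $r=|x|\notin(\frac13,3)$. For $|x|\notin(\frac14,4)$, Lemma~\ref{lem:harm} on $B(x,|x|/4)$ then gives
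\[
|x|^{k-2}|D_x^k\Gamma(x,y)|\lesssim|x|^{-a}q(x,y)^\eta\delta(x)^{-\eps}\delta(y)^\theta,
\]
which is (c).

\medskip
Thus $\nrm{\calG v}_Y\lesssim\nrm v_X$, and $-\calG$ extends by density to a bounded right inverse of $\Delta\colon Y\to X$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:hom} gives $\nrm u_Y\eqsim\nrm{\Delta u}_X$ on $Y$. This implies (ii), and hence (i), as $X\cap Y$ is complete. For (iii), let $u\in Y$ and let $g\in C_c^\infty(\R)$ equal $1$ near $0$. The functions $g(n^{-1}\log|x|)u$ lie in $X\cap Y$ and converge to $u$ in $Y$ by dominated convergence.

Now let $-\kappa<a<d+\kappa$. For $n\le N$ we have $0<\lambda_n^*+a<2$, so \eqref{eq:H} shows that
\[
\chi H_n\in X,\qquad(1-\chi)H_n\in Y,\qquad\Delta(\chi H_n)\in X.
\]
By \eqref{eq:coef}, no non-trivial combination of these $\chi H_n$ lies in $Y$. So the sum defining $Z$ is direct, and $\widetilde\Delta$ is closed, being a finite-dimensional extension of a closed operator. We show that $-\widetilde\Delta$ is the operator $A$ of Proposition~\ref{prop:calc}.

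Since $a<d+\kappa$, we can fix $s$ with $\lambda_{-1}^*<s<\min\{0,2-a\}$. If $U$ is the sum of a bounded function and an element of $Y$, then \eqref{eq:coef} gives
\begin{equation}\label{eq:tip}
r^{-s}U_n\in L^p((0,1),\mathrm dr/r),\qquad n\in\N.
\end{equation}
This fails if $U_n$ behaves like a non-zero multiple of $r^{\lambda_{-n}^*}$ as $r\to0$.

\medskip
\noindent\emph{Step 1: $A\subseteq-\widetilde\Delta$.} Let $g\in C_c^\infty(\calD)$ and $u:=(1+A)^{-1}g=(1+L)^{-1}g$. Then $u$ is bounded, $u\in X\cap W_0^{1,2}(\calD)$, and $Au=g-u=-\Delta u$. By Proposition~\ref{prop:hom} there is $v\in Y$ with $\Delta v=\Delta u$. The function $U:=u-v\in\calW$ is harmonic, so $U_n=c_nr^{\lambda_n^*}+c_{-n}r^{\lambda_{-n}^*}$.

By \eqref{eq:tip}, $c_{-n}=0$. Applying \eqref{eq:coef} to $u$ and to $|x|^{-2}v$ gives $r^{a-2}U_n\in L^p((1,\infty),\mathrm dr/r)$, so $c_n=0$ for $n>N$. Hence
\begin{equation}\label{eq:uv}
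u-v=\sum_{n\le N}c_nH_n,\qquad u-\sum_{n\le N}c_n\chi H_n=v+\sum_{n\le N}c_n(1-\chi)H_n.
\end{equation}
In the second identity the left side is in $X$ and the right side is in $Y$. Thus $u\in Z$. Such functions $u$ form a core for $A$, and $\widetilde\Delta$ is closed, so $A\subseteq-\widetilde\Delta$.

\medskip
\noindent\emph{Step 2: $1-\widetilde\Delta$ is injective.} Let $u\in Z$ with $\Delta u=u$. By Lemma~\ref{lem:ode}, $u_n$ is a combination of $r^{1-d/2}I_\ell(r)$ and $r^{1-d/2}K_\ell(r)$, where $I_\ell,K_\ell$ are the modified Bessel functions of order $\ell=\lambda_n^*+\frac{d-2}2>0$. The first grows exponentially at infinity while the second decays, so the first is excluded by \eqref{eq:coef}. The second behaves like $r^{\lambda_{-n}^*}$ at $0$ and is excluded by \eqref{eq:tip}. So $u=0$.

\medskip
As $1+A$ is surjective, the two steps give $A=-\widetilde\Delta$. The semigroup $e^{-tA}$ is a contour integral of the resolvent, so it agrees with $P_t$ on $X\cap L^2(\calD)$. Consistency follows because $L_c^\infty(\calD)$ is dense in the intersection of any two of the spaces $X$. This proves (iv).

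If $a>2-\kappa$, then $N=0$ and $\widetilde\Delta=\Delta_\Dir$. If $a<2-\kappa$, then $X\cap Y$ has codimension $N\ge1$ in $Z$. For $\zeta\notin(-\infty,0]$ the operator $\zeta-\widetilde\Delta\colon Z\to X$ is bijective, so its restriction $\zeta-\Delta_\Dir$ is not surjective. The spectrum of $\Delta_\Dir$ is closed and therefore equals $\C$. This proves (v).
\end{proof}

\end{document}
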